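# THE EHRENFEST TIME FOR HOLOMORPHIC SYMBOLS: A SHORT PROOF BY LIOUVILLE'S THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $\mathcal H$ be a Hamiltonian of quadratic growth and $b$ a decaying observable, both holomorphic in a tube around $\mathbb R^{2n}$. We give a short proof of the theorem of Bambusi, Graffi and Paul on the long time semiclassical expansion of the Heisenberg observable. Symbols are measured by their $L^2$ norm over the tube. Since the complexified flow preserves volume, this one norm controls the classical evolution, the quantum correction and the operator norm, and the theorem follows from a single integral inequality. The error after $N$ terms is at most $Ce^{2n\alpha t}(C N^2\hbar^2 t\,e^{3\alpha t})^N$, where $\alpha$ bounds the Hessian of $\mathcal H$ and $C$ does not depend on $N,t,\hbar$. This improves the original estimate.*

## 1. Introduction and statement of the results

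Write $z=(x,\xi)$ for the points of $\mathbb R^{2n}$, and put $J(x,\xi)=(\xi,-x)$. A real Hamiltonian $\mathcal H$ has a vector field $X=J\nabla\mathcal H$, whose flow $\phi^t$ carries an observable $b$ to $b\circ\phi^t$. The quantum counterpart of $b\circ\phi^t$ is
$$
B_t=U(t)BU(-t),\qquad U(t)=e^{itH/\hbar},
$$
where $B={\rm Op}(b)$ and $H={\rm Op}(\mathcal H)$ act in $L^2(\mathbb R^n)$ by Weyl's rule
$$
{\rm Op}(f)u(x)=(2\pi\hbar)^{-n}\iint e^{i(x-x')\cdot\xi/\hbar}f\Big(\frac{x+x'}2,\xi\Big)u(x')\,dx'\,d\xi .
$$

Chirikov and Zaslavsky [Ch, Za] predicted that the classical flow determines $B_t$ for times of order $|\log\hbar|$, the Ehrenfest time. Bambusi, Graffi and Paul [BGP] proved this for holomorphic symbols. Their theorem bounds the terms and the remainder of an expansion of $B_t$, explicitly in both the order and the time. We give here a simpler proof of that theorem.

Let $f\#g$ be the symbol of ${\rm Op}(f){\rm Op}(g)$. The classical and quantum evolutions are generated by the Poisson and Moyal brackets
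$$
\{\mathcal H,f\}=X\cdot\nabla f,\qquad \{\mathcal H,f\}_M=\frac i\hbar(\mathcal H\#f-f\#\mathcal H),
$$
and the expansion is built from their difference
$$
\Delta f:=\hbar^{-2}\big(\{\mathcal H,f\}_M-\{\mathcal H,f\}\big).\tag{1.1}
$$

Put $|z|=\max_i|z_i|$ and $\mathcal G_s=\{z+iy:\ z,y\in\mathbb R^{2n},\ |y|<s\}$. We normalize the Fourier transform by $f=\int\hat f(p)\,e_p\,dp$, where $e_p(z)=e^{ip\cdot z}$. We assume that, for some positive $\sigma,\alpha,C_0$:

**(A1)** $\mathcal H$ is holomorphic on $\mathcal G_\sigma$ and real on $\mathbb R^{2n}$.

**(A2)** $|dX(\zeta)v|\le\alpha|v|$ for all $\zeta\in\mathcal G_\sigma$ and $v\in\mathbb C^{2n}$.

**(A3)** For each multi-index $\gamma$ of length 3, the distribution $k^\gamma\hat{\mathcal H}(k)$ is a function on $\mathbb R^{2n}$ bounded by $C_0e^{-\sigma|k|}$.

**Remarks.**

1. These conditions are part of the hypotheses (A1)–(A3) of [BGP], with $\sigma$ the smallest of the widths occurring there. We do not need the holomorphy of $\hat{\mathcal H}$, which [BGP] also assume.
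2. As in [BGP], $H$ is the self-adjoint realization of ${\rm Op}(\mathcal H)$. We use only that it extends the operator defined on the Schwartz space.

Define the symbols $b_j^t$ and the operators $B_j^t={\rm Op}(b_j^t)$ and $R_j^t$ by $b_0^t=b\circ\phi^t$ and, for $j\ge1$,
$$
b_j^t=\int_0^t(\Delta b_{j-1}^\tau)\circ\phi^{t-\tau}\,d\tau,\qquad
R_j^t=\int_0^tU(t-\tau)\,{\rm Op}(\Delta b_{j-1}^\tau)\,U(\tau-t)\,d\tau.\tag{1.2}
$$
Unfolding the recursion gives the multiple integrals of [BGP]. Namely, with $r_1=\Delta(b\circ\phi^{\tau_0})$ and $r_{k+1}=\Delta(r_k\circ\phi^{\tau_k})$, the symbol $b_j^t$ is the integral of $r_j\circ\phi^{\tau_j}$ over the simplex $\tau_0+\dots+\tau_j=t$, $\tau_i\ge0$. Likewise $R_j^t$ is the integral of $U(\tau_j){\rm Op}(r_j)U(-\tau_j)$.

Below, $\|\cdot\|$ is the operator norm on $L^2(\mathbb R^n)$, and
$$
\theta(t):=\int_0^te^{3\alpha\tau}d\tau\ \le\ \min\Big(t,\frac1{3\alpha}\Big)\,e^{3\alpha t}.\tag{1.3}
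$$

**Theorem 1.1.** *Assume (A1)–(A3). Let $b$ be holomorphic on $\mathcal G_\sigma$, with $|b(z+iy)|\le\overline Be^{-\rho|z|}$ there for some $\rho>0$. Then:*

*(1) The operators $B_j^t$ and $R_j^t$ are bounded, and for every $N\ge0$*
$$
B_t=\sum_{j=0}^N\hbar^{2j}B_j^t+\hbar^{2(N+1)}S_N^t,\qquad S_N^t:=R_{N+1}^t.\tag{1.4}
$$

*(2) There are constants $E_0,F_0$, depending only on $n,\sigma,\rho,C_0$, such that for all $N\ge1$, $t\ge0$ and $\hbar>0$*
$$
\|B_N^t\|,\ \|R_N^t\|\ \le\ F_0\overline B\,e^{2n\alpha t}\,\frac{\big(E_0N^3\theta(t)\big)^N}{N!}.\tag{1.5}
$$

*(3) In particular, there are constants $E,F$, independent of $j,N,t,\hbar$, such that for $j,N\ge1$ and $t\ge0$*
$$
\|B_j^t\|\le\big[eEe^{7\alpha t}j^{6n+3}\big]^j\,\frac{\overline BF}{j!}\,e^{(4n+2)\alpha t}\,e^{(6n+3)\alpha j(j-1)t/2},\tag{1.6}
$$
$$
\|S_N^t\|,\ \|R_N^t\|\le\big[eEe^{7\alpha t}N^{6n+3}t\big]^N\,\frac{\overline BF}{N!}\,e^{(4n+2)\alpha t}\,e^{(6n+3)\alpha N(N-1)t/2}.\tag{1.7}
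$$

**Remark.** Assertions (1) and (3) are Theorem 1.1 of [BGP], whose arXiv version we follow. Three points of that text need interpretation.

- The factor $i/\hbar$ is missing from the definition of the Moyal bracket, although it is used afterwards.
- The time variables in the multiple integrals are misprinted. Iterating Lemma 2.1 of [BGP], as its authors prescribe, gives the simplex above, whose volume $t^j/j!$ appears in their Lemma 2.9.
- The number of integrations in $S_N^t$ is left unspecified. The identity requires $N+1$, while their estimate is carried out for $N$. We prove (1.7) for both readings.

Negative times are covered by changing the sign of $\mathcal H$. The Ehrenfest time follows from (1.5):

**Corollary 1.2.** *Let $0<\varepsilon<1$, $0<\hbar<1$ and $K=(eE_0/3\alpha)^{1/2}$. For every $N\ge1$,*
$$
\Big\|B_t-\sum_{j=0}^{N-1}\hbar^{2j}B_j^t\Big\|\le F_0\overline B\,\hbar^{-4n/3}\,(KN\hbar^\varepsilon)^{2N},
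\qquad 0\le t\le\frac{2(1-\varepsilon)}{3\alpha}|\log\hbar| .
$$
*For $N=\lfloor\hbar^{-\varepsilon}/eK\rfloor$, the error is $O(\exp(-c\hbar^{-\varepsilon}))$ as $\hbar\to0$, with $c>0$.*

**Remarks.**

1. Several ingredients come from [BGP], and all are proved again below: the expansion (1.4), the contraction of the tubes at rate $\alpha$, the Fourier kernel of $\Delta$, and the bound of $\|{\rm Op}(f)\|$ by $\|\hat f\|_{L^1}$. Dividing the width into $N$ equal steps is Ovsyannikov's classical device, which they also use.

2. The simplification comes from the norm. In [BGP] it is a supremum with an exponential weight, so both a width and a decay rate must be followed along the flow. Each application of $\Delta$ passes to Fourier space and back, at a loss in both parameters, and two auxiliary sequences record the losses. The norm (2.3) below has one parameter, the Fourier transform preserves it exactly, and Liouville's theorem controls it along the flow. Those steps therefore disappear. We have not found this argument in the literature. Related norms are familiar: see [AP] for real Sobolev norms of Wigner functions, and [FT] for exponentially weighted $L^2$ norms of varying width.

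3. Bouzouina and Robert [BR] extended the result of [BGP] to smooth symbols, obtained a time exponent linear in $N$, and also treated holomorphic symbols. See further [Zw, §11.4] and [Pr]. These proofs cover more general symbols than ours. They rest on estimates for the higher derivatives of transported symbols, on remainder estimates for the Moyal expansion, and on the Calderón–Vaillancourt theorem. To make the dependence on $N$ explicit, one must track the order of differentiation through these steps. The proof of (1.5) needs none of these estimates. Its exponent is linear in $N$ because the times $\tau_i$ add up to $t$.

4. The constant $2/3$ in Corollary 1.2 is known for smooth symbols; see [Gu], and compare [BR].

## 2. Proofs

We use two elementary formulas of Weyl quantization [Fo, Ch. 1–2; Zw, Ch. 4]. The operator ${\rm Op}(e_p)$ is the unitary translation
$$
u(x)\mapsto e^{ip_x\cdot(x+\hbar p_\xi/2)}u(x+\hbar p_\xi).
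$$
Consequently
$$
\|{\rm Op}(f)\|\le\|\hat f\|_{L^1},\tag{2.1}
$$
$$
\mathcal H\#e_p=e_p\,\mathcal H\big(\cdot-\tfrac\hbar2Jp\big),\qquad e_p\#\mathcal H=e_p\,\mathcal H\big(\cdot+\tfrac\hbar2Jp\big).\tag{2.2}
$$

All the symbols in (1.2) belong to the Schwartz space $\mathcal S=\mathcal S(\mathbb R^{2n})$, for the following standard reasons. By Cauchy's inequalities, $b\in\mathcal S$, and the derivatives of $\mathcal H$ of order at least two are bounded on $\mathbb R^{2n}$. By Gronwall's lemma, the derivatives of $\phi^{\pm t}$ of order at least one are then bounded, locally uniformly in $t$. So composition with $\phi^t$ is a smooth group of continuous operators on $\mathcal S$. Next, ${\rm Op}$ identifies $\mathcal S$ with the operators having a Schwartz kernel, and $H$ is continuous on $\mathcal S(\mathbb R^n)$. So $\Delta$ is continuous on $\mathcal S$. It follows that $t\mapsto b_j^t$ is a $C^1$ curve in $\mathcal S$. No constant from this paragraph enters the estimates.

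**Lemma 2.1.** *Assertion (1) of Theorem 1.1 holds.*

**Proof.** Boundedness follows from (2.1). By (1.2), $\dot b_0^\tau=\{\mathcal H,b_0^\tau\}$, and $\dot b_j^\tau=\{\mathcal H,b_j^\tau\}+\Delta b_{j-1}^\tau$ for $j\ge1$. Put $f_\tau=\sum_{j=0}^N\hbar^{2j}b_j^\tau$. Then $f_0=b$, and (1.1) gives the telescoping identity
$$
\dot f_\tau-\{\mathcal H,f_\tau\}_M=-\hbar^{2(N+1)}\Delta b_N^\tau .
$$
The operator ${\rm Op}(f_\tau)$ maps $L^2$ into $\mathcal S(\mathbb R^n)\subset D(H)$. We may therefore differentiate on vectors of $D(H)$:
$$
\frac d{d\tau}\,U(t-\tau){\rm Op}(f_\tau)U(\tau-t)=-\hbar^{2(N+1)}\,U(t-\tau){\rm Op}(\Delta b_N^\tau)U(\tau-t).
$$
Integration over $[0,t]$ gives (1.4). $\square$

For $f\in\mathcal S$ and $s>0$, define
$$
\|f\|_s^2:=(2\pi)^{-2n}\int_{\mathcal G_s}|f(z+iy)|^2\,dz\,dy,\tag{2.3}
$$
with $\|f\|_s=\infty$ if $f$ has no holomorphic extension to $\mathcal G_s$. The next three lemmas describe how this norm behaves under the flow, under quantization and under $\Delta$.

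**Lemma 2.2.** *For $0<s\le\sigma$ and $t\ge0$,*
$$
\|f\circ\phi^t\|_{se^{-\alpha t}}\le\|f\|_s .
$$

**Proof.** The field $X$ is real on $\mathbb R^{2n}$ and $\alpha$-Lipschitz on $\mathcal G_\sigma$, so $|{\rm Im}\,X(z+iy)|\le\alpha|y|$. By Gronwall's lemma, solutions of $\dot\zeta=X(\zeta)$ satisfy $|{\rm Im}\,\zeta(\tau)|\le e^{\alpha\tau}|{\rm Im}\,\zeta(0)|$. A solution starting in $\mathcal G_{se^{-\alpha t}}$ thus stays away from the boundary of $\mathcal G_s$ during $[0,t]$. It cannot blow up, since $X$ is Lipschitz. Hence $\phi^t$ extends to an injective holomorphic map of $\mathcal G_{se^{-\alpha t}}$ into $\mathcal G_s$.

As a real vector field on $\mathbb C^{2n}=\mathbb R^{4n}$, $X$ has divergence $2\,{\rm Re}\,{\rm tr}(J\nabla^2\mathcal H)=0$. By Liouville's theorem, $\phi^t$ preserves $dz\,dy$. The inequality follows by changing variables in (2.3). $\square$

**Lemma 2.3.** *Let $w_s(p)=\int_{|y|<s}e^{-2y\cdot p}\,dy$. For $0<d<s$, and with a constant $C_1$ depending only on $n$,*
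$$
w_s(p)\ge e^{2d|p|}\,w_{s-d}(p),\tag{2.4}
$$
$$
\|f\|_s^2=\int|\hat f(p)|^2\,w_s(p)\,dp,\tag{2.5}
$$
$$
\|{\rm Op}(f)\|\le C_1s^{-2n}\|f\|_s .\tag{2.6}
$$

**Proof.** If $|v|\le d$, the translate by $v$ of $\{|y|<s-d\}$ lies in $\{|y|<s\}$. Hence
$$
w_s(p)\ge e^{-2v\cdot p}\,w_{s-d}(p).\tag{2.7}
$$
Choosing $v$ with $v\cdot p=-d|p|$ gives (2.4). Note also that $w_s(p)=\int_{|y|<s}\cosh(2y\cdot p)\,dy\ge(2s)^{2n}$.

For (2.5) we use the Paley–Wiener theorem [SW, Ch. III, Theorem 2.3]. It states that $f$ has a holomorphic extension to $\mathcal G_{s'}$ with $\sup_{|y|<s'}\|f(\cdot+iy)\|_{L^2}<\infty$ if and only if $\sup_{|y|<s'}\|e^{-y\cdot p}\hat f\|_{L^2}<\infty$. In that case $f(\cdot+iy)$ has Fourier transform $e^{-y\cdot p}\hat f$. If either side of (2.5) is finite, these conditions hold for every $s'<s$: use the mean value inequality for the left side and (2.7) for the right. Plancherel's formula, integrated over $|y|<s$, then gives (2.5).

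Finally, (2.4) with $d=s/2$ gives $w_s(p)\ge s^{2n}e^{s|p|}$. By (2.1) and the Cauchy–Schwarz inequality,
$$
\|{\rm Op}(f)\|\le\|f\|_s\Big(s^{-2n}\int e^{-s|p|}\,dp\Big)^{1/2}=C_1s^{-2n}\|f\|_s.\qquad\square
$$

From now on $r:=\sigma/4n$.

**Lemma 2.4.** *There is a constant $A$, depending only on $n,\sigma,C_0$, such that for $0<d<s\le r$*
$$
\|\Delta f\|_{s-d}\le A\,d^{-3}\|f\|_s .
$$

**Proof.** Fix real $z,p$ and let $g(\lambda)=\mathcal H(z+\lambda\hbar Jp/2)$. By (2.2) and Taylor's formula,
$$
\Delta e_p(z)=\frac{e_p(z)}{i\hbar^3}\big[g(1)-g(-1)-2g'(0)\big]
=\frac{e_p(z)}{2i\hbar^3}\int_{-1}^1(1-|\lambda|)^2g'''(\lambda)\,d\lambda .
$$
Only third derivatives of $\mathcal H$ occur, and by (A3) they are absolutely convergent Fourier integrals. Hence $\Delta e_p=\int M(k,p)\,e_{k+p}\,dk$, where
$$
M(k,p)=-\frac1{16}(k\cdot Jp)^3\,\hat{\mathcal H}(k)\int_{-1}^1(1-|\lambda|)^2e^{i\lambda\hbar k\cdot Jp/2}\,d\lambda .
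$$
Again by (A3), $|M(k,p)|\le C_2|p|^3e^{-\sigma|k|}$, with $C_2$ depending only on $n$ and $C_0$. For $f\in\mathcal S$ we have $\Delta f=\int\hat f(p)\,\Delta e_p\,dp$, and so
$$
|\widehat{\Delta f}(q)|\le C_2\int e^{-\sigma|q-p|}\,|p|^3|\hat f(p)|\,dp .
$$
If $|y|<r$, then $e^{-y\cdot q}\le e^{\sigma|q-p|/2}e^{-y\cdot p}$. Young's inequality, with $C_3=C_2\int e^{-\sigma|k|/2}dk$, gives
$$
\int|\widehat{\Delta f}(q)|^2e^{-2y\cdot q}\,dq\le C_3^2\int|p|^6|\hat f(p)|^2e^{-2y\cdot p}\,dp .
$$
Integrate over $|y|<s-d$. Since $|p|^3\le6d^{-3}e^{d|p|}$, the lemma follows from (2.4) and (2.5), with $A=6C_3$. $\square$

**Proof of Theorem 1.1.** Assertion (1) is Lemma 2.1. To prove (2), fix $N\ge1$ and set
$$
d=\frac r{2N},\qquad s_j(t)=(r-jd)\,e^{-\alpha t}\quad(0\le j\le N).
$$
Lemma 2.2 gives $\|b_0^t\|_{s_0(t)}\le\|b\|_r$. For $1\le j\le N$, apply Minkowski's inequality and Lemma 2.2 to (1.2). Then apply Lemma 2.4 with the loss of width $de^{-\alpha\tau}$. This yields
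$$
\|b_j^t\|_{s_j(t)}\ \le\ \int_0^t\|\Delta b_{j-1}^\tau\|_{s_j(\tau)}\,d\tau\ \le\ \frac A{d^3}\int_0^t\|b_{j-1}^\tau\|_{s_{j-1}(\tau)}\,\theta'(\tau)\,d\tau.\tag{2.8}
$$
By induction on $j$, all three members of (2.8) are at most
$$
\|b\|_r\,\frac{\big(Ad^{-3}\theta(t)\big)^j}{j!}.
$$
Now take $j=N$, and note that $s_N(\tau)\ge\frac r2e^{-\alpha t}$ for $\tau\le t$. By (2.6), $\|B_N^t\|$ is at most $C_1(2/r)^{2n}e^{2n\alpha t}$ times the first member of (2.8). Since $U$ is unitary, $\|R_N^t\|$ is at most the same factor times the second member. Finally, the decay of $b$ gives $\|b\|_r\le C_4\overline B$, with $C_4$ depending only on $n,\sigma,\rho$. This proves (1.5), with
$$
E_0=8A/r^3,\qquad F_0=C_1C_4(2/r)^{2n}.
$$

To prove (3), take $E=E_0\max(32,1/3\alpha)$ and $F=F_0\max(1,E_0/3\alpha)$. Inserting the two bounds (1.3) into (1.5) gives (1.6), and also (1.7) for $R_N^t$. For $S_N^t=R_{N+1}^t$, observe that
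$$
\frac{(N+1)^{3(N+1)}}{(N+1)!}=\frac{(N+1)^{3N+2}}{N!}\le\frac{(32N^5)^N}{N!},\qquad
\theta(t)^{N+1}\le\frac{(te^{6\alpha t})^N}{3\alpha}.
$$
Thus (1.5) gives
$$
\|S_N^t\|\le F\overline B\,e^{2n\alpha t}\,\frac{(EN^5te^{6\alpha t})^N}{N!},
$$
which implies (1.7). $\square$

**Proof of Corollary 1.2.** By (1.4), the error is $\hbar^{2N}\|R_N^t\|$. On the given time interval, $e^{2n\alpha t}\le\hbar^{-4n/3}$ and $\hbar^2\theta(t)\le\hbar^{2\varepsilon}/3\alpha$. Insert these bounds and $N!\ge(N/e)^N$ into (1.5). For the last statement, the choice of $N$ gives $(KN\hbar^\varepsilon)^{2N}\le e^{-2N}$, and $\hbar^{-4n/3}e^{-N}$ stays bounded as $\hbar\to0$. $\square$
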